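\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\l{\ell}
\def\vol{\mathrm{vol}}
\def\hv{h_{\mathrm{vol}}}
\def\eps{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{Minimal Volume Entropy on Covers of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Lim's sharp lower bound for the volume entropy of a finite graph from the universal cover to every infinite Galois cover, and to measured graphs. The new bound is explicit and optimal. It identifies the minimal volume entropy with $3\log 2\,(\mathrm{cost}-1)$. For the universal cover, we add a remainder term with optimal leading coefficient.
\\

Nous \'etendons \`a tous les rev\^etements galoisiens infinis, et aux graphes mesur\'es, la minoration de l'entropie volumique due \`a Lim. La borne obtenue est explicite et optimale, et s'exprime \`a l'aide du co\^ut. Pour le rev\^etement universel, nous lui ajoutons un terme de reste.
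\end{abstract}

\paragraph{1. Introduction}
The volume entropy of a compact Riemannian manifold is the exponential growth rate of balls in its universal cover. By theorems of A.~Katok \cite{Kat} and of G.~Besson, G.~Courtois and S.~Gallot \cite{BCG}, a hyperbolic metric minimizes it among the metrics of the same volume.

S.~Lim \cite{Lim} solved the corresponding problem for a finite connected graph $X$ with valencies $k_x+1\geq3$. If the edges have lengths $\l(e)$, of total $\vol(\l)$, then
$$\hv(\l)\,\vol(\l)\;\geq\;h_{\min}(X):=\frac12\sum_{x\in VX}(k_x+1)\log k_x,$$
with equality exactly when $\l$ is proportional to $\l_0(e)=\frac12\log(k_{i(e)}k_{t(e)})$. The regular case is due independently to I.~Kapovich and T.~Nagnibeda \cite{KN}, who found the minimum $3(r-1)\log2$ over all graphs of rank $r$. C.~McMullen \cite{McM} gave another proof. Recently S.~Karam and S.~Sabourau \cite{KS} obtained sharp comparisons for balls of every radius.

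\vspace{0.1in}
All these results concern the universal cover. In this paper we consider any connected Galois cover $\hat X\to X$ with infinite deck group $G$, and the growth rate $h_G(\l)\leq\hv(\l)$ of its balls. The answer involves the \emph{cost} of a free probability measure preserving action of $G$ (see Section 4). We write this cost as $1+\beta$. If $X$ has rank $r$, then $0\leq\beta\leq r-1$, and $\beta=r-1$ for the universal cover. In general $\beta$ is at least the first $\l^2$-Betti number of $G$ \cite{Gab1,Gab2}.

Put $\varphi(k)=(k+1)\log k$ and $\lambda_j=\varphi(j+1)-\varphi(j)$, so that $3\log2=\lambda_1<\lambda_2<\cdots$. For each vertex $x$, write down the numbers $\lambda_1,\dots,\lambda_{k_x-1}$. This gives a list of $2(r-1)$ numbers whose sum is $2h_{\min}(X)$. Let $H_X(b)$ be half the sum of the $2b$ smallest of them, interpolated linearly when $2b$ is not an integer.

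\medskip
\noindent\textbf{Theorem.} {\it Let $X$ be a finite connected graph with valencies $k_x+1\geq3$ and edge lengths $\l$.

(a) For every cover as above and every free probability measure preserving action of $G$, of cost $1+\beta$,
$$h_G(\l)\,\vol(\l)\;\geq\;H_X(\beta)\;\geq\;3\beta\log2 .$$
If $\beta>0$, the outer terms are equal if and only if $\hat X$ is a trivalent tree and $\l$ is constant.

(b) For the universal cover, put $\delta_e=\hv(\l)\l(e)-\l_0(e)$. Then, summing over the oriented edges,
$$\hv(\l)\,\vol(\l)\;\geq\;h_{\min}(X)+\frac12\sum_{e\in EX}\frac{\delta_e^2}{c_e+6|\delta_e|},
\qquad c_e=\frac{k_{i(e)}+1}{k_{i(e)}-1}+\frac{k_{t(e)}+1}{k_{t(e)}-1}.$$
For no pair of valencies can $c_e$ be replaced by a smaller number.}
\medskip

Each part contains Lim's inequality. Part (b) also makes the uniqueness of the minimizer quantitative, with constants independent of the graph (Corollary~\ref{stable}). Part (a) is not obtained by passing to a free subgroup, since it is nontrivial for some torsion groups.

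We prove both parts for measured graphs, and in that setting we determine the infimum exactly. The bound in (a) is optimal for \emph{every} ergodic equivalence relation and every sufficiently large prescribed bound on the valencies (Theorem~\ref{optimal}). If the vertex set may vary too, the minimal volume entropy is $3\beta\log2$; for $\beta>0$ it is attained precisely by the treeable relations (Corollary~\ref{treeable}). For finite graphs this has the following counterpart. Let $h_{\min}(G)$ be the infimum of $h_G(\l)\vol(\l)$ over all finite metric graphs with a cover of group $G$. Along any decreasing chain of normal subgroups of finite index with trivial intersection,
$$\frac{h_{\min}(G_n)}{[G:G_n]}\longrightarrow 3\log2\cdot(\text{rank gradient of the chain}).$$

Finally, we apply the same method to the fibres of a map from a complex to a hyperbolic manifold $M$ of dimension at least three. This determines the minimal volume entropy of $\pi_1M\times F_r$, in the sense of C.~Bregman and M.~Clay \cite{BC}, to within half a percent (Theorem~\ref{higher}). We do not obtain its exact value.

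\paragraph{2. Volume entropy and measured graphs}
A \emph{measured graph} $X$ is a locally finite graph, with loops and multiple edges allowed, with the following additional structure. The sets $VX$ of vertices and $EX$ of oriented edges are standard Borel spaces. The initial and terminal vertex maps $i,t$ and the reversal $e\mapsto\bar e$ are Borel. The set $VX$ carries a finite measure $\mu$, and the measure $\nu$ on $EX$ defined by
$$\int f\,d\nu=\int\sum_{i(e)=x}f(e)\,d\mu(x)$$
is finite and invariant under reversal. The components meeting a null set form a null set, and we discard such sets freely. We denote the valency of $x$ by $k_x+1$, and call $X$ a \emph{forest} if its components are trees.

A \emph{length function} is a Borel map $\l:EX\to\;]0,\infty[$ with $\l(e)=\l(\bar e)$ and with finite volume $\vol(\l)=\frac12\int\l\,d\nu$. Its \emph{volume entropy} is
$$h(\l)=\operatorname*{ess\,sup}_{x\in VX}\ \limsup_{\rho\to\infty}\frac1\rho\log\l(B(x,\rho)),$$
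where $\l(B(x,\rho))$ is the length of the ball in the component of $x$ itself, not in its universal cover. The product $h(\l)\vol(\l)$ is invariant under scaling. We only consider length functions with $h(\l)<\infty$.

\vspace{0.1in}\noindent{\it Example.} Let $\hat X$ be a connected Galois cover of a finite graph, with infinite group $G$. Let $G$ act freely on a standard probability space $Z$, preserving the measure; a Bernoulli shift will do. Then $(\hat X\times Z)/G$ is a measured graph in which every component is a copy of $\hat X$. Each vertex or edge of the finite graph is replaced by a copy of $Z$. Thus lengths lifted from the finite graph have their usual volume, and their entropy is $h_G(\l)$. The same construction applies to the Bass--Serre tree of a graph of finite groups, finite or infinite, with $\sum_e1/|G_e|<\infty$. Vertices and edges then have masses $1/|G_x|$ and $1/|G_e|$.

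\begin{lem}\label{upper}
Suppose that $1\leq k_x\leq N$ for all $x$. If a length function satisfies $\l(e)\geq\frac12\log(k_{i(e)}k_{t(e)})$ for all $e$, then $h(\l)\leq1$.
\end{lem}

\noindent{\it Proof.} In the universal cover of a component, consider the uniform non-backtracking random ray from a vertex. Let $z$ be a point at distance $\rho$, reached after crossing the vertices $x_1,\dots,x_n$. Then $\rho\geq\sum_{j<n}\log k_{x_j}$, so the ray visits $z$ with probability at least $e^{-\rho}/(N(N+1))$. The sphere of radius $\rho$ therefore has at most $N(N+1)e^\rho$ points. The same number bounds the length of the ball, which projects onto the ball in the component. \qed

\vspace{0.1in}
The next lemma replaces the Perron--Frobenius eigenvector of \cite[\S2]{Lim}, which need not exist here.

\begin{lem}\label{masses}
Let $X$ be a measured forest with valencies at least three, and let $s>h(\l)$. There is a $\nu$-integrable function $u:EX\to\mathbb R$ such that
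$$\sum_{i(e)=x}\frac1{1+\exp u_e}=1\quad(x\in VX),\qquad u_e+u_{\bar e}\leq2s\l(e)\quad(e\in EX).$$
\end{lem}

\noindent{\it Proof.} Let $T_e$ be the branch at $i(e)$ which contains $e$. Set
$$y_e=\int_{T_e}\exp(-s\,d(i(e),z))\,dz,\qquad y'_e=\sum_{i(f)=i(e),\,f\neq e}y_f,\qquad u_e=\log\frac{y'_e}{y_e}.$$
The integrals converge because $s>h(\l)$. The first relation is immediate, and the second follows from $y_e\geq\exp(-s\l(e))\,y'_{\bar e}$.

It remains to prove integrability. If $e\neq f$ have the same initial vertex, then $y'_e\geq y_f$ and $y'_f\geq y_e$, so $u_e+u_f\geq0$. Hence at most one edge $e$ at a given vertex $x$ has $u_e<0$. In that case each of the other edges $f$ at $x$ satisfies
$$-u_{\bar f}\geq u_f-2s\l(f)\geq-u_e-2s\l(f),$$
and there are at least two such edges. With $u^-=\max(-u,0)$ and $w=\min(u^-,N)$, we get at every vertex
$$2\sum_{i(e)=x}w_e\leq\sum_{i(f)=x}\big(w_{\bar f}+2s\l(f)\big).$$
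Since $w$ is bounded, integration gives $\int w\,d\nu\leq2s\int\l\,d\nu$. Letting $N\to\infty$ shows that $u^-$ is integrable. So is $u$, because $u_e\leq2s\l(e)+u^-_{\bar e}$. \qed

\paragraph{3. Minimal volume entropy of forests}
The proof in \cite{Lim} applies the inequality of arithmetic and geometric means at each vertex. We need a quantitative substitute. Put $\psi(t)=t^2/(1+|t|)$.

\begin{lem}\label{vertex}
Let $k\geq2$ be an integer and $\kappa=\frac{k-1}{k+1}$. If $t_0,\dots,t_k$ are real numbers with $\sum_i1/(1+ke^{t_i})=1$, then
$$\sum_it_i\geq\frac\kappa2\sum_i\psi(t_i).$$
\end{lem}

\noindent{\it Proof.} Let $\Phi(t)=t-\frac\kappa2\psi(t)$ and
$$\Theta(t)=\frac{(k+1)^2}{k}\Big(\frac1{k+1}-\frac1{1+ke^t}\Big).$$
By assumption $\sum_i\Theta(t_i)=0$. A computation gives
\begin{equation}\label{theta}
\frac1{\Theta(t)}=\frac12\coth\frac t2+\frac\kappa2\qquad(t\neq0).
\end{equation}
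We claim that $\Theta(t)\leq\Phi(t)$ for $t\geq-m$, where $m=\max(1,\log k)$. There are three ranges.

If $t>0$, then $\coth x\geq1/x$ gives $\Theta(t)\leq t/(1+\kappa t/2)\leq\Phi(t)$.

If $t=-a$ with $0<a\leq1$, then $\coth x\leq1/x+x/3$ and $\kappa\geq1/3$ give
$$0<-\frac1{\Theta(t)}\leq\frac1a+\frac a{12}-\frac\kappa2\leq\frac1a\Big(1-\frac{\kappa a}{2(1+a)}\Big).$$
Hence $-\Theta(t)\geq a+\frac\kappa2\psi(a)=-\Phi(t)$.

If $t=-a$ with $1<a\leq\log k$, then $\tau=\tanh(a/2)$ is at most $\kappa$, and $-\Theta(t)=2\tau/(1-\kappa\tau)$. This is a convex function of $\kappa$. Its tangent at $\kappa=\tau$ gives
$$-\Theta(t)\geq\sinh a+\frac{\kappa-\tau}2\sinh^2a\geq a+\frac{a^3}6+\frac{\kappa-\tau}2\psi(a).$$
Since $\frac\tau2\psi(a)\leq a^3/8$, the claim follows.

The lemma is thus proved when all $t_i\geq-m$. Suppose now that $t_0<-m$, and consider the probability vector $p_i=1/(1+ke^{t_i})$. Multiply $p_0$ by $e^{-\theta}$, renormalize, and let $\theta$ increase from $0$ until $t_0=-m$. During this deformation $p_0\geq1/2$, so $t_i\geq-\log k\geq-m$ for $i\geq1$. Therefore $\sum_i\Phi(t_i)\geq0$ at the end, and it suffices to show that this sum does not increase with $\theta$.

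We have $dt_0/d\theta=1$ and, by the Cauchy--Schwarz inequality,
$$-\sum_{i\geq1}\frac{dt_i}{d\theta}=\sum_{i\geq1}\frac{p_0}{1-p_i}\geq\frac{k^2p_0}{k-1+p_0}.$$
As $|\Phi'-1|\leq\kappa/2$, we only need
$$\frac{k^2p_0}{k-1+p_0}\geq\frac{2+\kappa}{2-\kappa}=\frac{3k+1}{k+3}.$$
For $k\geq3$ this follows from $p_0\geq1/2$. For $k=2$ it says $p_0\geq7/13$, which holds because $p_0\geq1/(1+2e^{-1})$. \qed

\begin{theo}\label{forest}
Let $X$ be a measured forest with valencies at least three. Define $\l_0$ and $c_e$ as in the introduction, and put $\delta_e=h(\l)\l(e)-\l_0(e)$. Then
$$h(\l)\,\vol(\l)\geq\frac12\int\varphi(k_x)\,d\mu+\frac12\int\frac{\delta_e^2}{c_e+6|\delta_e|}\,d\nu .$$
If the valencies are bounded, the minimum of $h(\l)\vol(\l)$ is $\frac12\int\varphi(k_x)\,d\mu$, and it is attained exactly by the multiples of $\l_0$.
\end{theo}

\noindent{\it Proof.} Take $s>h(\l)$ and $u$ as in Lemma~\ref{masses}. Put $t_e=u_e-\log k_{i(e)}$ and $\kappa_e=\frac{k_{i(e)}-1}{k_{i(e)}+1}$. Lemma~\ref{vertex} applies to the $t_e$ at each vertex $x$. In particular $\sum_{i(e)=x}u_e\geq\varphi(k_x)$, so $\log k_{i(e)}$ and $t_e$ are $\nu$-integrable, and
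\begin{equation}\label{sum}
\int\Big(t_e-\frac{\kappa_e}2\psi(t_e)\Big)\,d\nu\geq0 .
\end{equation}
We now pair $e$ with $\bar e$. Let $w_e=\frac12(t_e+t_{\bar e})$. Since $c_e=1/\kappa_e+1/\kappa_{\bar e}$ and $1/\kappa_e\leq3$, the Cauchy--Schwarz inequality gives
$$\kappa_e\psi(t_e)+\kappa_{\bar e}\psi(t_{\bar e})\geq\frac{(|t_e|+|t_{\bar e}|)^2}{c_e+3(|t_e|+|t_{\bar e}|)}\geq\frac{4w_e^2}{c_e+6|w_e|}.$$
Thus (\ref{sum}) implies $\int Q_e(w_e)\,d\nu\geq0$, where $Q_e(w)=w-w^2/(c_e+6|w|)$. The function $Q_e$ is increasing, and $w_e\leq s\l(e)-\l_0(e)$. Letting $s$ decrease to $h(\l)$, dominated convergence gives $\int Q_e(\delta_e)\,d\nu\geq0$. This is the stated inequality, because $\int\l_0\,d\nu=\int\varphi(k_x)\,d\mu$. The last assertion follows from it and from Lemma~\ref{upper}. \qed

\vspace{0.1in}
By the example of Section 2, this proves the inequality in part (b) of the main theorem.

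\begin{cor}\label{stable}
Let $X$ be a finite connected graph with valencies at least three, and let $\l_{\min}=\l_0/h_{\min}(X)$ be its normalized minimizer. If $\vol(\l)=1$ and $\hv(\l)=(1+\eps)h_{\min}(X)$, then
$$\frac12\sum_{e\in EX}|\l(e)-\l_{\min}(e)|\leq3\sqrt\eps+7\eps .$$
\end{cor}

\noindent{\it Proof.} Put $D=\frac12\sum_e|\delta_e|/h_{\min}(X)$. There are at most $h_{\min}(X)/\log2$ unoriented edges, and $c_e\leq6$. Theorem~\ref{forest} and the Cauchy--Schwarz inequality give $D^2\leq\eps(9+6D)$, so $D\leq3\sqrt\eps+6\eps$. Finally, $\l-\l_{\min}=\delta/h_{\min}(X)-\eps\l$. \qed

\vspace{0.1in}\noindent{\it Optimality of $c_e$.} Let $X$ be a finite connected bipartite biregular graph, so that $c_e=c$ is constant. Let $f$ be alternately $1$ and $-1$ on the unoriented edges of a cycle, and $0$ elsewhere. The length function $\l=\l_0+\eps f$ has the same volume as $\l_0$.

By \cite[\S2]{Lim}, the system $\exp(\hv(\l)\l(e))\,y_e=y'_{\bar e}$ has a positive solution. The Perron--Frobenius eigenvalue is simple, so $\hv(\l)$ and $y$ depend analytically on $\eps$. By minimality, $\hv(\l)=1+O(\eps^2)$. Write $k=k_{i(e)}$ and $k'=k_{t(e)}$. Since $f$ sums to zero at each vertex, substitution shows that, up to a common factor,
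$$y_e=\frac1{\sqrt k}\Big(1-\eps f(e)\frac{k(k'-1)}{kk'-1}+O(\eps^2)\Big).$$
Hence $t_e=\log(y'_e/ky_e)$ equals $2\eps f(e)/(c\kappa_e)+O(\eps^2)$. Here $t_e+t_{\bar e}=2\delta_e$ exactly. Moreover $\sum\Theta(t_e)=0$ at each vertex, and $t-\Theta(t)=\kappa t^2/2+O(t^3)$ by (\ref{theta}). Therefore
$$\hv(\l)\vol(\l)-h_{\min}(X)=\frac12\sum_et_e=\frac14\sum_e\kappa_et_e^2+O(\eps^3)=\frac12\sum_e\frac{\delta_e^2}c+O(\eps^3).$$
This completes the proof of part (b).

\paragraph{4. Entropy for graphs with cycles}
Let $R$ be a measure preserving Borel equivalence relation with countably infinite classes on a standard finite measure space $(V,\mu)$. Its \emph{cost} is the infimum of $\frac12\nu(EX)$ over the measured graphs $X$ on $(V,\mu)$ whose components are the classes of $R$. We put
$$\beta(R)=\mathrm{cost}(R)-\mu(V)\geq0,$$
and we write $\beta(X)$ when $R$ is the partition of $X$ into components. The cost of an action is that of its orbit relation. A \emph{complete section} is a Borel set meeting almost every class. We use two theorems of D.~Gaboriau \cite{Gab1}.
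\begin{itemize}
\item[(G1)] The number $\beta$ is unchanged when $R$ and $\mu$ are restricted to a complete section.
\item[(G2)] If $X$ is a forest with infinite components, then $\beta(X)=\frac12\nu(EX)-\mu(VX)$.
\end{itemize}
In the example of Section 2, the copy of $Z$ over one vertex is a complete section. By (G1), $1+\beta((\hat X\times Z)/G)$ is the cost of the action of $G$ on $Z$.

Let $K:V\to\{1,2,\dots,\infty\}$ be a Borel function. Writing $\wedge$ for the minimum, define for $j\geq1$
$$b_j=\frac12\int(K\wedge j-1)\,d\mu,\qquad A_j(b)=\frac12\int\varphi(K\wedge j)\,d\mu+\lambda_j(b-b_j),$$
and put $H_K=\sup_jA_j$. We have $A_1(b)=3b\log2$ and $A_j(b_{j+1})=A_{j+1}(b_{j+1})$. The slopes $\lambda_j$ increase because $\varphi$ is strictly convex on $[1,\infty[$. Hence $H_K=A_j$ on $[b_j,b_{j+1}]$. For a finite graph with $K_x=k_x$, this is the function $H_X$ of the introduction.

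The following way of breaking cycles is known in the theory of cost; see \cite{KM}, and \cite{LPV} for a related use of spanning forests. We include the proof.

\begin{lem}\label{sub}
A measured graph $X$ with infinite components contains a Borel subforest $F$, possibly empty, whose valencies $k'_x+1$ are at least two and satisfy $\frac12\int_{VF}(k'_x-1)\,d\mu\geq\beta(X)$.
\end{lem}

\noindent{\it Proof.} A cycle meets only finitely many cycles of the same combinatorial length, and a locally finite Borel graph has a Borel colouring with countably many colours. So the cycles of $X$ can be partitioned into Borel families $\mathcal C_1,\mathcal C_2,\dots$, each made of disjoint cycles. At step $n$, delete one edge, chosen in a Borel way, from each cycle of $\mathcal C_n$ which is still intact. No step changes the components, so
\begin{equation}\label{euler}
\tfrac12\nu(\text{edges})-\mu(\text{vertices})\geq\beta(X)
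\end{equation}
after each step. Since $\nu$ is finite, (\ref{euler}) passes to the limit, which is a forest.

Now delete all the vertices of valency at most one, with their edges, and repeat this countably many times. The left side of (\ref{euler}) never decreases. By local finiteness, the limit $F$ has no vertex of valency less than two. \qed

\begin{theo}\label{cycles}
Let $X$ be a measured graph with infinite components and valencies at most $K_x+1$, and let $\beta=\beta(X)$. For every length function,
$$h(\l)\,\vol(\l)\geq H_K(\beta)\geq3\beta\log2
\qquad\text{and}\qquad
\frac12\int\tanh\frac{h(\l)\l(e)}2\,d\nu\geq\beta .$$
If $\beta>0$, then $h(\l)\vol(\l)=3\beta\log2$ if and only if $X$ is a subdivision of a trivalent forest whose edges all have the same length.
\end{theo}

\noindent{\it Proof.} Take $F$ from Lemma~\ref{sub}, and put $k'=1$ outside $F$. Consider the rays of $F$ which start at a vertex of valency at least three and then meet only bivalent vertices. The sets of their $n$-th edges, for $n\geq1$, are disjoint and have the same measure, so they are null. We may therefore discard the components of $F$ which are lines, and suppress the bivalent vertices of the others by adding lengths. This gives a measured forest $(F',\l')$ with valencies at least three.

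Every ball of $F'$ lies in the ball of $X$ with the same centre and radius. Thus $h(\l')\leq h(\l)$, and Theorem~\ref{forest} gives
\begin{equation}\label{chain}
h(\l)\vol(\l)\geq h(\l)\vol(\l')\geq h(\l')\vol(\l')\geq\frac12\int\varphi(k')\,d\mu .
\end{equation}
The sequence $\varphi(k)-\lambda_jk$ decreases up to $k=j$ and is nondecreasing afterwards. As $1\leq k'\leq K$, it follows that
$$\varphi(k')-\lambda_jk'\geq\varphi(K\wedge j)-\lambda_j(K\wedge j).$$
Integrating and using Lemma~\ref{sub}, we find $\frac12\int\varphi(k')\,d\mu\geq A_j(\beta)$ for every $j$. This proves the first inequality.

For the second, apply Lemma~\ref{masses} to $F'$ with $s>h(\l)$. Put $a_e=1/(1+\exp u_e)$ and $v=\frac12(u_e+u_{\bar e})\leq s\l'(e)$. Then
$$1-a_e-a_{\bar e}=\frac{\sinh v}{\cosh v+\cosh\frac12(u_e-u_{\bar e})}\leq\tanh\frac{s\l'(e)}2 .$$
The $a_e$ sum to one at each vertex, so half the integral of the left side is $\frac12\int(k'-1)\,d\mu\geq\beta$. Now use the subadditivity of $\tanh$ on $[0,\infty[$, and let $s$ decrease to $h(\l)$.

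Suppose that $h(\l)\vol(\l)=3\beta\log2>0$. Then (\ref{chain}) is a chain of equalities. From $\vol(\l')=\vol(\l)$ we see that $X$ is a subdivision of $F'$. Since $\varphi(k)>3(k-1)\log2$ for $k\geq3$, the forest $F'$ is trivalent. The remainder in Theorem~\ref{forest} vanishes, so $\l'$ is constant. The converse follows from (G2) and Theorem~\ref{forest}. \qed

\vspace{0.1in}
Applied to the example of Section 2, this proves part (a) of the main theorem.

\vspace{0.1in}\noindent{\it Remark.} For the universal cover of a bouquet of circles, the second inequality reads $\sum_i1/(1+e^{h\l_i})\leq1/2$, which is due to F.~Balacheff and L.~Merlin \cite{BM}. The closest precedent of the first for groups which are not free is the work of R.~Lyons, M.~Pichot and S.~Vassout \cite{LPV}. They bound isoperimetric constants, and hence growth rates for unit edge lengths, in terms of the first $\l^2$-Betti number and the cost.

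\vspace{0.1in}
We now show that $H_K(\beta)$ is the exact infimum. A graph with valencies at most $K_x+1$ necessarily has $\beta\leq\frac12\int(K-1)\,d\mu$, and we assume that this inequality is strict. The idea of building a graph around one ergodic transformation comes from the theory of cost; see \cite{Gab1,PV}.

\begin{theo}\label{optimal}
Let $R$ be ergodic, with $\beta=\beta(R)<\frac12\int(K-1)\,d\mu$. Consider all measured graphs whose components are the classes of $R$ and whose valencies are at most $K_x+1$, with all their length functions. The infimum of $h(\l)\vol(\l)$ over this family is $H_K(\beta)$.
\end{theo}

\noindent{\it Proof.} The lower bound is Theorem~\ref{cycles}. Choose $j$ with $b_j\leq\beta<b_{j+1}$, and let $\beta<b<b_{j+1}$. Since $\mu$ has no atoms, there is an integer valued Borel function $k'$ with
$$K\wedge j\leq k'\leq K\wedge(j+1),\qquad\frac12\int(k'-1)\,d\mu=b.$$
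It satisfies $\frac12\int\varphi(k')\,d\mu=A_j(b)$.

There is an ergodic measure preserving automorphism $T$ of $V$ whose orbits lie in the classes of $R$ \cite[Theorem 3.5]{Kec}. Choose $U\subset V$ with $0<\mu(U)<b-\beta$. By (G1), the restriction of $R$ to $U$ has cost less than $b$. So it is generated by a measured graph $Y$ on $U$, and after adding loops we may assume that $\nu(EY)=2b$. The edges of $Y$ and the edges $\{x,Tx\}$ together generate $R$.

We next move the ends of the edges of $Y$ along the orbits of $T$. The space $S=\{(x,m):1\leq m\leq k'_x-1\}$, with $\mu$ times the counting measure, also has measure $2b$. Partition $EY$ and $S$ into countably many Borel pieces which project injectively to $V$. Enumerate the triples made of a piece of $EY$, a piece of $S$ and an integer $n$. For each triple in turn, match every unmatched edge $e$ of the first piece with the point of the second piece over $T^ni(e)$, if this point exists and is unmatched. The matching preserves the measure. The two leftover sets thus have equal measure, and no orbit of $T$ meets both their projections. By ergodicity they are null.

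Attach the origin of each $e\in EY$ to the vertex under its match, and add the edges $\{x,Tx\}$. The resulting measured graph generates $R$ and has valencies $k'_x+1\leq j+2$. Give it the lengths $\frac12\log(k'_{i(e)}k'_{t(e)})+\eta$, with $\eta>0$. Its entropy is at most one by Lemma~\ref{upper}, and its volume tends to $A_j(b)$ as $\eta\to0$. Finally let $b$ decrease to $\beta$. \qed

\vspace{0.1in}
Call two measured graphs \emph{equivalent} if their partitions into components become isomorphic, by a measure preserving map, after restriction to complete sections. This is the analogue of having the same fundamental group. A graph is \emph{treeable} if it is equivalent to a forest.

\begin{cor}\label{treeable}
Let $X$ be an ergodic measured graph with infinite components. The infimum of $h(\l)\vol(\l)$ over the graphs equivalent to $X$ is $3\beta(X)\log2$. If $\beta(X)>0$, it is attained if and only if $X$ is treeable.
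\end{cor}

\noindent{\it Proof.} The lower bound follows from (G1) and Theorem~\ref{cycles}. For the upper bound, pull the relation back to $VX\times\{1,\dots,N\}$, where $N\mu(VX)>2\beta(X)$, and apply Theorem~\ref{optimal} with $K=2$.

Let $\beta(X)>0$. By Theorem~\ref{cycles}, a minimizer is a forest. Conversely, suppose that $X$ is a forest. The forest $F'$ in the proof of Theorem~\ref{cycles} has positive measure, and it has at most one component in each component of $X$. By ergodicity it is equivalent to $X$. Split each of its vertices into a finite tree of trivalent vertices. With constant lengths, the result is a minimizer. \qed

\vspace{0.1in}
We return to finite graphs. The first consequence is that each relation lowers the minimal entropy by a bounded amount, however short the relation is.

\begin{cor}
Let $X$ be a finite connected graph with $2\leq k_x\leq N$ for all $x$. If $G$ is an infinite quotient of $\pi_1X$ by $m$ relations, then
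$$h_G(\l)\,\vol(\l)\geq h_{\min}(X)-m\lambda_{N-1}.$$
\end{cor}

\noindent{\it Proof.} Let $r$ be the rank of $X$. By \cite{Gab2} and the Morse inequality, $\beta\geq b_1^{(2)}(G)\geq r-1-m$. For $K=k$ we have $A_{N-1}(\beta)=h_{\min}(X)-\lambda_{N-1}(r-1-\beta)$. \qed

\begin{cor}
Let $G$ be an infinite finitely generated group, and let $(G_n)$ be a decreasing chain of normal subgroups of finite index with trivial intersection. Let $d(G_n)$ be the least number of generators of $G_n$, and let $\mathrm{RG}=\lim_n(d(G_n)-1)/[G:G_n]$ be the rank gradient. Then
$$\lim_{n\to\infty}\frac{h_{\min}(G_n)}{[G:G_n]}=3\log2\cdot\mathrm{RG}.$$
\end{cor}

\noindent{\it Proof.} M.~Ab\'ert and N.~Nikolov \cite{AN} proved that the rank gradient of such a chain is the cost, minus one, of the free action on the inverse limit of the finite quotients. For $G_n$ and the chain $(G_m)_{m\geq n}$, this gives an action with $\beta=[G:G_n]\,\mathrm{RG}$. By Theorem~\ref{cycles}, $h_{\min}(G_n)\geq3\log2\,[G:G_n]\,\mathrm{RG}$. On the other hand, a trivalent graph of rank $d(G_n)$, or a circle if $d(G_n)=1$, has a cover of group $G_n$. Hence $h_{\min}(G_n)\leq3\log2\,(d(G_n)-1)$. \qed

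\vspace{0.1in}\noindent{\it Remark.} The fundamental group $G$ of a closed orientable surface of genus $g\geq2$ has $b_1^{(2)}(G)=2g-2$. Therefore $(6g-6)\log2\leq h_{\min}(G)\leq(6g-3)\log2$. The lower bound of Theorem~\ref{cycles} is also positive for the torsion groups of positive rank gradient constructed in \cite{Osi}.

\paragraph{5. Entropy in higher dimension}
Let $M$ be a closed connected oriented hyperbolic manifold of dimension $d\geq3$, rescaled so that its volume entropy is $\sqrt d$. Let $F_r$ be the free group of rank $r\geq2$, and put $\Gamma=\pi_1M\times F_r$ and $n=d+1$. Following \cite{BC}, let $\omega(\Gamma)$ be the infimum of $\hv(Y)\vol(Y)^{1/n}$ over all finite aspherical $n$-dimensional simplicial complexes $Y$ with fundamental group $\Gamma$, with all their piecewise Riemannian metrics.

\begin{theo}\label{higher}
With these notations,
$$2.039\ldots=6\arcsin\frac13\;\leq\;\frac{\omega(\Gamma)^n}{n^{n/2}\,(r-1)\,\vol(M)}\;\leq\;3\log2=2.079\ldots$$
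\end{theo}

\noindent{\it Proof.} Let $X$ be a trivalent graph of rank $r$ with edges of length $\log2$. The product $M\times X$ has entropy $\sqrt n$, which gives the upper bound.

For the lower bound, take any $Y$, a point $o$ in its universal cover $\tilde Y$, and $s>\hv(Y)$. For $y\in\tilde Y$, let $p_y$ be the probability measure on $\Gamma$ proportional to $\exp(-s\,d(y,\gamma o))$. The quadratic form
$$q_y(v)=\sum_\gamma p_y(\gamma)\,\big(\partial_v\log p_y(\gamma)\big)^2$$
is defined almost everywhere, descends to $Y$, and has trace at most $s^2$.

\vspace{0.05in}\noindent{\it The barycentre map.} We recall a construction of \cite{BCG}. Use $p_y$ to average the visual measures of the points of an orbit of $\Gamma$ in $\tilde M$. This gives a measure $\sigma_y$ on $\partial\tilde M$. Its barycentre is the unique point where $\int dB_\xi\,d\sigma_y(\xi)=0$, the $B_\xi$ being the Busemann functions. Barycentres define a Lipschitz map $f:Y\to M$ inducing the projection $\Gamma\to\pi_1M$. With our normalization, the forms $P=\int dB_\xi^2\,d\sigma_y$ and $W=\int\mathrm{Hess}\,B_\xi\,d\sigma_y$ satisfy $\sqrt{\det P}\leq\det W$ \cite[Appendice B]{BCG}. Differentiating the defining equation gives $|W(df(v),w)|^2\leq q(v)P(w,w)$. Hence $|\det(df|_\Pi)|^2\leq\det(q|_\Pi)$ for every tangent $d$-plane $\Pi$.

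Let $\zeta_f$ be the vector field, defined up to sign, which is dual to the $d$-form $f^*\vol_M$. It is tangent to the fibres of $f$, and its norm is the coarea factor. Taking $\Pi=\zeta_f^\perp$ and comparing arithmetic and geometric means, we get $q(\zeta_f)\leq(s^2/n)^n$. Thus
\begin{equation}\label{flux}
\int_Y\sqrt{q(\zeta_f)}\leq(s/\sqrt n)^n\,\vol(Y).
\end{equation}

We can approximate $f$ uniformly by uniformly Lipschitz maps which are smooth on each simplex, with almost everywhere convergence of the derivatives. To do so, embed $Y$ linearly and $M$ smoothly in Euclidean spaces. Extend $f$ to be constant on the normal disc of radius $\eta\,d(y,\partial\Delta)$ at each point $y$ of each $n$-simplex $\Delta$, with $\eta$ small. Then take a Lipschitz extension to the whole space, mollify, and project to $M$. The left side of (\ref{flux}) passes to the limit.

For such an approximation $g$, almost every fibre $Z=g^{-1}(z)$ is a finite graph. By the coarea formula, it is enough to prove that almost every fibre has $q$-length at least $6(r-1)\arcsin\frac13$, and then to let $s$ decrease to $\hv(Y)$.

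\vspace{0.05in}\noindent{\it The topology of a fibre.} Let $\theta:M\times X\to Y$ be a homotopy equivalence inducing the identity of $\Gamma$. For each $x\in X$, the map $g\theta(\cdot,x):M\to M$ has degree one. Choose disjoint open neighbourhoods $U_j$ of the components $Z_j$ of $Z$, which deform onto them. The local degree over $z$ of $g\theta$ on $\theta^{-1}(U_j)\cap(M\times\{x\})$ does not depend on $x$, and it is nonzero for some $j$.

Let $X'\to X$ be the cover corresponding to the image of $\pi_1Z_j$ in $F_r$. The projection $\theta^{-1}(U_j)\to X$ is homotopic to a map factoring through $U_j$, so it lifts to $X'$. The local degree over $z$ of $g\theta$ on the preimage of a point $x'\in X'$ is locally constant in $x'$. It is therefore a nonzero constant. So the compact set $\theta^{-1}(Z_j)$ maps onto $X'$, and the image of $\pi_1Z_j$ has finite index in $F_r$.

Keep a maximal tree of $Z_j$, and $r$ further edges whose loops are independent in $H_1(F_r;\mathbb Q)$. Remove the terminal edges repeatedly, suppress the bivalent vertices, and split the other vertices by edges mapped to points. We obtain a trivalent graph $Z'$ with $2r-2$ vertices, whose $q$-length is at most that of $Z$. The $r$ loops generate a subgroup of rank $r$ of $F_r$, so they generate it freely, and $\pi_1Z'$ embeds in $\Gamma$.

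\vspace{0.05in}\noindent{\it The length of a fibre.} As $\pi_1Z'$ acts freely on $\Gamma$, there is an equivariant map from $\Gamma$ to the set of ends of the universal cover of $Z'$. Push the measures $p_y$ forward by this map. For an edge $e$, let $a(y)$ be the mass of the ends beyond $e$, and put $a_e=a(i(e))$. As in Section 4, the $a_e$ sum to one at each vertex. Along $e$, the function $a$ goes from $a_e$ to $1-a_{\bar e}$, and $da^2\leq a(1-a)\,q$ by the Cauchy--Schwarz inequality. The $q$-length of $e$ is therefore at least
$$\arcsin(1-2a_e)+\arcsin(1-2a_{\bar e}).$$
It remains to see that $\sum_i\arcsin x_i\geq3\arcsin\frac13$ when $x_1,x_2,x_3\in[-1,1]$ have sum one. If they are all nonnegative, this follows from convexity. Otherwise exactly one of them, say $-t$, is negative, and the sum is at least $2\arcsin\frac{1+t}2-\arcsin t$. This increases with $t$, so it is at least $\pi/3>3\arcsin\frac13$. Summing over the $2r-2$ vertices completes the proof. \qed

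\vspace{0.1in}\noindent{\it Remark.} Since $n\geq4$, the two resulting bounds for $\omega(\Gamma)$ differ by less than $0.5\%$. We expect the upper bound to be the true value, but we have not proved this.

{\small
\begin{thebibliography}{Gab2}
\bibitem[AN]{AN} M. Ab\'ert, N. Nikolov, {\it Rank gradient, cost of groups and the rank versus Heegaard genus problem}, J. Eur. Math. Soc. 14 (2012), 1657--1677.
\bibitem[BM]{BM} F. Balacheff, L. Merlin, {\it A curvature-free $\log(2k-1)$ theorem}, Proc. Amer. Math. Soc. 151 (2023).
\bibitem[BCG]{BCG} G. Besson, G. Courtois, S. Gallot, {\it Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.
\bibitem[BC]{BC} C. Bregman, M. Clay, {\it Minimal volume entropy of free-by-cyclic groups and 2-dimensional right-angled Artin groups}, arXiv:2008.08504.
\bibitem[Gab1]{Gab1} D. Gaboriau, {\it Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. 139 (2000), 41--98.
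\bibitem[Gab2]{Gab2} D. Gaboriau, {\it Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. IH\'ES 95 (2002), 93--150.
\bibitem[KN]{KN} I. Kapovich, T. Nagnibeda, {\it The Patterson--Sullivan embedding and minimal volume entropy for outer space}, Geom. Funct. Anal. 17 (2007), 1201--1236.
\bibitem[KS]{KS} S. Karam, S. Sabourau, {\it Macroscopic scalar curvature bounds on graphs}, arXiv:2611.03277.
\bibitem[Kat]{Kat} A. Katok, {\it Entropy and closed geodesics}, Ergodic Theory Dynam. Systems 2 (1982), 339--365.
\bibitem[Kec]{Kec} A. Kechris, {\it Global aspects of ergodic group actions}, Math. Surveys Monogr. 160, Amer. Math. Soc., 2010.
\bibitem[KM]{KM} A. Kechris, B. Miller, {\it Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.
\bibitem[Lim]{Lim} S. Lim, {\it Minimal volume entropy for graphs}, Trans. Amer. Math. Soc. 360 (2008), 5089--5100; arXiv:math/0506216.
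\bibitem[LPV]{LPV} R. Lyons, M. Pichot, S. Vassout, {\it Uniform non-amenability, cost, and the first $\ell^2$-Betti number}, Groups Geom. Dyn. 2 (2008), 595--617.
\bibitem[McM]{McM} C. McMullen, {\it Entropy and the clique polynomial}, J. Topol. 8 (2015), 184--212.
\bibitem[Osi]{Osi} D. Osin, {\it Rank gradient of torsion groups}, Bull. Lond. Math. Soc. 43 (2011), 10--16.
\bibitem[PV]{PV} M. Pichot, S. Vassout, {\it Le co\^ut est un invariant isop\'erim\'etrique}, J. Noncommut. Geom. 4 (2010).
\end{thebibliography}}

\end{document}
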